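\documentclass[onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\od}{\mathrm{d}}

\begin{document}

\title{The $P$-$V$ Critical Points of the FRW Universe:\\ Classification and Stable Realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $P$-$V$ critical points of the Friedmann-Robertson-Walker (FRW) universe in every four-dimensional theory whose Friedmann equation gives the matter density as an analytic function of the Hubble parameter. The critical exponents form three infinite families, and all of them occur in Horndeski gravity. The mean field set $(0,1/2,1,3)$ is the first member of one family, and $(0,1/3,4/3,5)$ is the first member of another. Coexistence is confined to temperatures above the critical one if and only if the matter violates the null energy condition at the critical point. We then construct Horndeski theories without ghost or gradient instabilities in which any number of phases, each critical to any prescribed order, coexist with ordinary matter.
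\end{abstract}

\maketitle

\section{Introduction}

The apparent horizon gives the Friedmann-Robertson-Walker (FRW) universe a temperature, an entropy and a first law \cite{Hayward,CaiKim,AkbarCai}. In this law the role of the pressure is played by the work density of the matter \cite{Kong,Pressure},
\begin{equation}
P=W=\frac12(\rho_m-p_m).
\end{equation}
With this identification, Kong, Abdusattar, Yin, Zhang and Hu \cite{Kong} discovered a $P$-$V$ phase transition in a Horndeski theory with Friedmann equation $H^2+\alpha H^4=8\pi\rho_m/3$. Its critical exponents have the mean field values, but its two phases coexist above the critical temperature.

Further transitions have since been found with an $H^6$ correction \cite{Cubic}, in quasi-topological cosmology \cite{Chu}, for several generalized entropies \cite{Housset,Feng,LQG}, and in generalized Proca theory \cite{Sang}, where coexistence lies below the critical temperature. These works treat one model at a time, and as far as we know only the mean field class has been identified. AdS black holes show more variety. They can have isolated critical points with other exponents \cite{Frassino,Dolan,Anomaly} and points where many phases meet \cite{Tavakoli,Wu}. There is also a question of physical consistency. As shown below, the critical point of \cite{Kong} needs matter with $\rho_m<0$ and $\rho_m+p_m<0$, and its entropy decreases as the horizon grows.

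We keep the thermodynamic variables of \cite{Kong} and allow an arbitrary analytic Friedmann equation $\rho_m=\rho(H)$. We obtain three results. (i) We find all possible sets of critical exponents and realize each of them in a Horndeski theory. (ii) We show that the sign of $\rho_m+p_m$ decides on which side of the critical temperature the phases coexist. (iii) We construct critical points of any order, and coexistence points of any number of phases, as global minima of the Gibbs free energy. In this construction the matter has $0<p_m<\rho_m/3$, the entropy grows with the area, and the perturbations have no ghost, no gradient instability and no superluminal mode.

Sec.~II gives the general equation of state and a criterion that rules out transitions. Sec.~III contains the classification. Sec.~IV realizes two of its three families in regularized Lovelock gravity. Sec.~V introduces the stable theories, and Sec.~VI constructs their phase transitions, which include the remaining family. We conclude in Sec.~VII. Our units are $c=G=\hbar=k_B=1$.

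\section{General Gravity: Equation of State}

In this section we derive the equation of state from a general Friedmann equation, and find when it admits no transition with ordinary matter.

Consider an expanding, spatially flat FRW universe filled with a perfect fluid, and suppose that
\begin{equation}
\rho_m=\rho(H), \label{FE}
\end{equation}
where $\rho$ is a nonconstant real analytic function fixed by the theory.\footnote{Secs.~II and III also hold with spatial curvature whenever $\rho_m$ is a function of $R_A$ alone. One then uses $1/R_A$ in place of $H$ as the state variable.} A prime will denote $\od/\od H$. The horizon radius is $R_A=1/H$, the volume is $V=4\pi/(3H^3)$, and the Kodama-Hayward temperature $T>0$ is given by
\begin{equation}
\tau:=2\pi T=\frac{1}{R_A}\Big(1-\frac{\dot R_A}{2}\Big)=H+\frac{\dot H}{2H}.
\end{equation}
The continuity equation gives
\begin{equation}
\rho_m+p_m=-\frac{\rho'\dot H}{3H}=\frac23(H-\tau)\rho', \label{NEC}
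\end{equation}
so the equation of state is
\begin{equation}
P(H,\tau)=\rho+\frac13(\tau-H)\rho'. \label{EOS}
\end{equation}
As in \cite{Kong}, the internal energy is $U=-\rho V$. Since $\od U=-(\rho-H\rho'/3)\,\od V$, the first law $\od U=T\od S-P\od V$ holds with
\begin{equation}
\od S=\frac{2\pi}{3}\rho'\,\od V. \label{S}
\end{equation}
This correspondence between Friedmann equations and entropies is well known \cite{CaiCaoHu,GSL}. For $\rho=3(H^2+\alpha H^4)/8\pi$, Eqs.~(\ref{EOS}) and (\ref{S}) reproduce the results of \cite{Kong}.

The Helmholtz free energy $F=U-TS$ is linear in $T$ at fixed $V$ and obeys $\partial_VF=-P$. At a given temperature and a given pressure $P_0$, the equilibrium phases are the minima over $H$ of
\begin{equation}
G=F+P_0V,\qquad \partial_HG=\frac{4\pi}{H^4}\,[P(H,\tau)-P_0]. \label{G}
\end{equation}
A state is mechanically unstable if $\partial_VP>0$, or equivalently $\partial_HP<0$, where
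\begin{equation}
3\,\partial_HP=2\rho'+(\tau-H)\rho''. \label{slope}
\end{equation}

By (\ref{S}), $\od S/\od R_A=8\pi^2\rho'/(3H^2)$, and (\ref{slope}) becomes
\begin{equation}
8\pi^2\partial_HP=2\tau H\frac{\od S}{\od R_A}+(H-\tau)\frac{\od^2S}{\od R_A^2}.
\end{equation}
When $\od S/\od R_A>0$, the null energy condition $\rho_m+p_m\ge0$ is the same as $\tau\le H$. Therefore, wherever $\od S/\od R_A>0$ and $\od^2S/\od R_A^2\ge0$, every state that obeys this condition has $\partial_HP>0$, and there is no $P$-$V$ transition within this region. This covers Einstein gravity and all power laws $S\propto R_A^{\,q}$ with $q\ge1$.

\section{General Gravity: Critical Exponents}

In this section we determine the possible local forms of the equation of state at a critical point, and then carry out the Maxwell construction for each of them.

\subsection{The Local Form of the Equation of State}

We call $(H_c,\tau_c)$ a critical point if
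\begin{itemize}
\item[(a)] $\partial_HP=0$ there;
\item[(b)] the isotherm $\tau=\tau_c$ is strictly increasing in $H$ near $H_c$;
\item[(c)] every neighborhood of the point contains states with $\partial_HP<0$.
\end{itemize}
Condition (b) is local stability, and together with (a) it implies the usual condition $\partial_H^2P=0$. Condition (c) is needed for two phases to merge at the point, since unstable states always lie between coexisting ones.

If $\rho''$ vanished identically, (a) would force $\rho$ to be constant. So we may write
\begin{equation}
3\,\partial_HP=\rho''\,[\tau-\sigma(H)],\qquad \sigma:=H-\frac{2\rho'}{\rho''}. \label{factor}
\end{equation}
Put $y=H-H_c$. Let $r$ and $j$ be the orders to which $\rho''$ and $\sigma-\tau_c$ vanish at $y=0$. There are two cases.

Suppose first that $\rho'(H_c)\ne0$. Then (a) reads $(H_c-\tau_c)\rho''=2\rho'$. Hence $r=0$, and $\sigma$ is analytic with $\sigma(H_c)=\tau_c$. By (b), $j$ is finite and even. Moreover, (\ref{NEC}) gives
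\begin{equation}
(\rho_m+p_m)\,\rho''=\frac43\rho'^2>0 \label{sign}
\end{equation}
at the critical point.

Suppose next that $\rho'=c\,y^n+O(y^{n+1})$ with $c\neq0$ and $n\ge1$. Then $r=n-1$, and $\sigma$ is again analytic, with
\begin{equation}
\sigma=H_c+\Big(1-\frac2n\Big)y+O(y^2).
\end{equation}
If $\tau_c\ne H_c$, the factor $\tau-\sigma$ has a fixed sign near the point. The sign of $\partial_HP$ is then independent of $\tau$, so (b) contradicts (c). Thus $\tau_c=H_c$, which means $\dot H=0$ and $\rho_m+p_m=0$. By (b), $r+j$ is finite and even. If $n\ne2$, then $j=1$, so $n$ is even and at least $4$. If $n=2$, then $r=1$ and $j\ge2$, so $j$ is odd and at least $3$.

The only possibilities are therefore
\begin{equation}
\text{I}:\ (r,j)=(0,2m),\qquad \text{II}:\ (r,j)=(1,2m+1),\qquad \text{III}:\ (r,j)=(2m+1,1), \label{rj}
\end{equation}
where $m=1,2,\dots$ will be called the order of the critical point.

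\subsection{The Maxwell Construction}

Let $t=T/T_c-1$ and $v=V/V_c-1$, and let $v_s<v_l$ be the coexisting values of $v$. The exponents are defined by
\begin{equation}
C_V\propto|t|^{-\tilde\alpha},\qquad v_l-v_s\propto|t|^\beta,\qquad \kappa_T\propto|t|^{-\gamma},\qquad (P-P_c)|_{t=0}\propto v^\delta .
\end{equation}
The compressibility $\kappa_T=-(V\partial_VP)^{-1}$ is evaluated in either coexisting phase. In a single phase $C_V$ vanishes identically. We therefore evaluate it at $V=V_c$ inside the coexistence region, where $F$ is replaced by its double tangent, as one does for a van der Waals fluid.

Since $v$ is an analytic function of $y$ with nonzero slope, (\ref{factor}) gives
\begin{equation}
\partial_v^2F=v^r\,[A(v)v^j-B(v)t],\qquad v^rB(v)=-\frac{V_c^2\tau_c}{12\pi}H^4\rho'', \label{normal}
\end{equation}
with $A$ and $B$ analytic. Here $B(0)\ne0$, and $A(0)>0$ by (b).

If $j$ is even and $B(0)t<0$, then $F$ is convex near $v=0$ and there is no coexistence. In every other case with small $t\neq0$, (\ref{normal}) is negative on exactly one interval near $v=0$, so there is at most one double tangent there. To find it, define a real number $\lambda$ by $t=A(0)\lambda^j/B(0)$ and set $v=\lambda z$. Then
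\begin{equation}
F(v,t)=F(0,t)+v\,\partial_vF(0,t)+A(0)\lambda^{r+j+2}\,\Phi(z,\lambda),\qquad \Phi_{zz}(z,0)=z^r(z^j-1), \label{scale}
\end{equation}
where $\Phi$ is analytic in both arguments and $\Phi(0,\lambda)=0$. The factor in front of $\Phi$ is positive, because $r+j$ is even.

The function $\Phi_{zz}(z,0)$ is negative on $(-1,1)$ in family I and on $(0,1)$ in families II and III. It is positive outside the closure of this interval. So $\Phi_z(z,0)$ rises from $-\infty$ to a maximum, falls to a minimum, and rises to $+\infty$. For $\mu$ between the two extreme values, let $z_-<0<z_+$ be the outer solutions of $\Phi_z=\mu$. At both of them $\Phi_{zz}>0$. The equal area law is
\begin{equation}
\int_{z_-}^{z_+}(\Phi_z-\mu)\,\od z=0 .
\end{equation}
The left side has opposite signs at the two extreme values of $\mu$, and its $\mu$-derivative is $-(z_+-z_-)\ne0$. Hence there is exactly one solution at $\lambda=0$. By the implicit function theorem it continues analytically to small $\lambda$.

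It follows that $v_l-v_s\propto|\lambda|$, and that $\partial_v^2F\propto\lambda^{r+j}$ in both phases. At $t=0$, (\ref{normal}) gives $P-P_c\propto v^{r+j+1}$. At $v=0$ the double tangent has the value $F(0,t)+A(0)\lambda^{r+j+2}\Psi(\lambda)$ with $\Psi$ analytic. We have $\Psi(0)<0$, because the tangent lies strictly below the graph between $z_-$ and $z_+$. As $F(0,t)$ is linear in $t$, we get $C_V=-T\partial_T^2F\propto|t|^{(r+2)/j-1}$. Thus
\begin{equation}
\tilde\alpha=1-\frac{r+2}{j},\qquad \beta=\frac1j,\qquad \gamma=1+\frac rj,\qquad \delta=r+j+1 .
\end{equation}
These values obey the scaling laws $\tilde\alpha+2\beta+\gamma=2$ and $\gamma=\beta(\delta-1)$.

In families II and III, $j$ is odd, so there is coexistence for both signs of $t$. Such points are called isolated critical points. In family I coexistence requires $B(0)t>0$. By (\ref{normal}) and (\ref{sign}), this is the condition
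\begin{equation}
(\rho_m+p_m)_c\,(T-T_c)<0. \label{side}
\end{equation}

In summary, \emph{every critical point of a theory with an analytic Friedmann equation (\ref{FE}) appears in the following table, for some integer $m\ge1$.}
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|cccc|l}
\hline\hline
family & $\rho'$ near $H_c$ & $\tilde\alpha$ & $\beta$ & $\gamma$ & $\delta$ & \ coexistence near the point\\
\hline
I & nonzero & $1-\frac1m$ & $\frac1{2m}$ & $1$ & $2m+1$ & \ $T<T_c$ if $\rho_m+p_m>0$\\
  & & & & & & \ $T>T_c$ if $\rho_m+p_m<0$\\
II & $\propto y^2$ & $\frac{2m-2}{2m+1}$ & $\frac1{2m+1}$ & $\frac{2m+2}{2m+1}$ & $2m+3$ & \ both sides, with $\rho_m+p_m=0$\\
III & $\propto y^{2m+2}$ & $-2m-2$ & $1$ & $2m+2$ & $2m+3$ & \ both sides, with $\rho_m+p_m=0$\\
\hline\hline
\end{tabular}
\end{center}
\emph{In particular, coexistence occurs only above $T_c$ if and only if the null energy condition is violated at the critical point.}

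Family I has the exponents of the Landau multicritical points, and $m=1$ is the mean field case. Family III has the values of $\beta,\gamma,\delta$ found for Lovelock black holes of odd order five and higher \cite{Dolan}. The set $(\beta,\gamma,\delta)=(1,2,3)$ of the black holes in \cite{Frassino,Anomaly} is absent, so it cannot occur for any theory of the form (\ref{FE}). We have not seen family II in a gravitational system before.\footnote{If one uses the single-phase value $C_V=0$ and sets $\tilde\alpha=0$, as in \cite{Kong}, the scaling laws appear to fail for every entry except $(0,1/2,1,3)$ and $(0,1/3,4/3,5)$. The role of $C_V=0$ in such failures was pointed out for black holes in \cite{KongCV}.}

As an application, take $\rho=3(H^2+\alpha H^4)/8\pi$. The critical point found in \cite{Kong} has $\alpha H_c^2=-(3+2\sqrt3)/6$, so
\begin{equation}
1+\alpha H_c^2=\frac{3-2\sqrt3}{6},\qquad 1+2\alpha H_c^2=-\frac{2}{\sqrt3},\qquad 1+6\alpha H_c^2=-2-2\sqrt3 .
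\end{equation}
These numbers have the signs of $\rho$, $\rho'$ and $\rho''$. Hence $\rho_m$, $\od S/\od V$ and $\rho_m+p_m$ are all negative there. Eq.~(\ref{side}) shows that the reversed transitions in \cite{Kong,Cubic} are a consequence of the violated null energy condition. The critical point of \cite{Sang} obeys this condition, but the expansion given there has $(\partial P/\partial T)_V=\od S/\od V<0$.

\section{Regularized Lovelock Gravity: Isolated Critical Points}

In this section we realize every member of families II and III.

Regularized Lovelock gravity is a four-dimensional Horndeski theory in which the term of order $n$ contributes $H^{2n}$ to the Friedmann equation, with a free coefficient \cite{Kobayashi,Fernandes}. Thus
\begin{equation}
\rho'=\frac{3}{4\pi}Hf(x),\qquad x=H^2,\qquad \rho(0)=0,
\end{equation}
where $f$ is any polynomial with $f(0)=1$. The Friedmann equations of \cite{Kong} and \cite{Cubic} have $f$ of degree one and two. From now on we set the length scale $\ell$ of the couplings to one. It is restored by $\rho(H)\to\ell^{-2}\rho(\ell H)$.

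For family III take $f=(1-x)^{2m+2}(1-2x)$ and $H_c=\tau_c=1$. Then $\rho'\simeq c\,y^{2m+2}$ with $c<0$, and (\ref{slope}) gives $3\partial_HP\simeq-2mc\,y^{2m+2}$ on the critical isotherm. So (a) and (b) hold. Condition (c) follows from (\ref{factor}), because $\rho''$ changes sign at $H_c$.

For family II we can make the critical point globally stable. Define
\begin{equation}
\psi(x)=\frac{1}{\sqrt x\,(1+\sqrt x)^2}.
\end{equation}
The derivatives of $x^{-1/2}$ alternate in sign, and by the chain rule so do those of $(1+\sqrt x)^{-2}$. Hence $(-1)^n\psi^{(n)}>0$ for all $n\geq0$ and $x>0$. In particular, $\psi=\sum_n c_n(1-x)^n$ on $0<x<2$ with all $c_n>0$. Choose
\begin{equation}
f(x)=(1-x)^2\,\frac{\psi_m(x)}{\psi_m(0)},\qquad \psi_m(x)=\sum_{n=0}^{2m-1}c_n(1-x)^n .
\end{equation}
Then $\rho'=3(H-1)^2\psi_m/[4\pi\psi_m(0)\psi]$, and at $\tau=1$ Eq.~(\ref{slope}) becomes
\begin{equation}
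\partial_HP=-\frac{(H-1)^3}{3}\frac{\od}{\od H}\frac{\rho'}{(H-1)^2}=\frac{(H-1)^3}{4\pi\psi_m(0)}\,\frac{\od}{\od H}\frac{\psi-\psi_m}{\psi}. \label{II}
\end{equation}

For $x<1$, every power of $1-x$ in $\psi-\psi_m$ is higher than every power in $\psi_m$, and all coefficients are positive. So $(\psi-\psi_m)/\psi_m$ decreases with $x$, and so does $(\psi-\psi_m)/\psi$. For $x>1$, the remainder $\psi-\psi_m$ is positive and increasing because $\psi^{(2m)}>0$, while $\psi$ is decreasing. So $(\psi-\psi_m)/\psi$ increases with $x$.

Therefore (\ref{II}) is nonnegative for all $H>0$, and it has a zero of order $2m+2$ at $H=1$. There $\rho''$ has a simple zero, which gives (c) and $(r,j)=(1,2m+1)$. The point $H_c=\tau_c=1$ is thus a critical point of order $m$ in family II. By (\ref{G}) it is the unique global minimum of $G$ at $(T_c,P_c)$.

For $m=1$ we have $f=(1-x)^2(1-x/2)$, and the Friedmann equation is
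\begin{equation}
H^2-\frac54H^4+\frac23H^6-\frac18H^8=\frac{8\pi}{3}\rho_m .
\end{equation}
Its critical isotherm obeys $8\pi\partial_HP=(1-H)^4(1+H)(2+8H+5H^2)$, and
\begin{equation}
R_c=1,\qquad T_c=\frac1{2\pi},\qquad P_c=\frac{7}{64\pi},\qquad (\tilde\alpha,\beta,\gamma,\delta)=\Big(0,\frac13,\frac43,5\Big).
\end{equation}

The stability shown here is thermodynamic only. Scalar perturbations in regularized Lovelock cosmology are known to suffer from strong coupling \cite{Tsujikawa}. For family I we therefore use a different theory.

\section{Braided Gravity: Equation of State}

In this section we show that a large class of functions $\rho(H)$ comes from Horndeski theories with stable perturbations.

\subsection{The Action and the Friedmann Equation}

We use kinetic gravity braiding \cite{KGB,Ginflation} with the action
\begin{equation}
I=\frac1{16\pi}\int\od^4x\sqrt{-g}\,\big[R+K(\chi)-4\ln\chi\;\Box\phi\big]+I_m,\qquad \chi:=\sqrt{-\nabla_\mu\phi\nabla^\mu\phi}, \label{action}
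\end{equation}
where $I_m$ describes a minimally coupled perfect fluid. The logarithmic term is familiar from extended cuscuton theories \cite{Iyonaga}, but here $K$ is a free function and the scalar propagates.

On an FRW background with lapse $\mathcal N$ and $\dot\phi>0$ we have $H=\dot a/(\mathcal Na)$ and $\chi=\dot\phi/\mathcal N$. After integration by parts the gravitational Lagrangian is $\mathcal Na^3(-6H^2+12H\chi+K)/16\pi$. Varying $\mathcal N$ and $\phi$ gives
\begin{equation}
16\pi\rho_m=6H^2+K-\chi J,\qquad J:=K_\chi+12H\propto a^{-3}.
\end{equation}
The charge density $J$ is diluted by the expansion \cite{KGB}, and we work with the exact solutions that have $J=0$. For $K_{\chi\chi}>0$ this condition determines $\chi$ as a function of $H$. The Friedmann equation then has the form (\ref{FE}), with
\begin{equation}
16\pi\rho=6H^2+K,\qquad \rho'=\frac{3}{4\pi}H(1+\Delta),\qquad \Delta:=-\chi'=\frac{12}{K_{\chi\chi}}. \label{Delta}
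\end{equation}

Tensor perturbations propagate as in Einstein gravity. In the Appendix we find that the kinetic coefficient and the squared sound speed of the scalar mode are
\begin{equation}
D=\frac{6\chi^2(1+\Delta)}{H^2\Delta},\qquad c_s^2=\frac{(H-\chi)\Delta}{3\chi(1+\Delta)}. \label{cs}
\end{equation}
Neither depends on $\dot H$. So $\Delta>0$ and $0<\chi<H$ exclude ghost and gradient instabilities of this mode at every temperature.

\subsection{Reconstruction from the Friedmann Equation}

Conversely, let an analytic function $\rho(H)$ be given for $H\ge H_0$, and define $\Delta$ by the second relation in (\ref{Delta}). Suppose that
\begin{equation}
\Delta>0,\qquad \chi(H):=\int_H^\infty\Delta(s)\,\od s<H . \label{cond}
\end{equation}
Then $\chi(H)$ has an analytic inverse, and $K:=16\pi\rho-6H^2$ is an analytic function of $\chi$ on $0<\chi\le\chi(H_0)$. Since $\od K/\od H=12H\Delta$, it satisfies $K_\chi=-12H$, which is the condition $J=0$. Hence \emph{every $\rho(H)$ that obeys (\ref{cond}) is the Friedmann equation of a theory (\ref{action}) with $D>0$ and $c_s^2>0$.}

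Our reference model is $\bar K=-12\sqrt\chi$ on $H\ge3/4$. It has
\begin{equation}
\bar\rho=\frac{3}{8\pi}\Big(H^2-\frac1H\Big),\qquad \bar\Delta=\frac1{2H^3},\qquad \bar\chi=\frac1{4H^2},\qquad \bar c_s^2=\frac{4H^3-1}{3(2H^3+1)}. \label{ref}
\end{equation}
On this range $\bar\chi/H\le16/27$ and $22/177\le\bar c_s^2<2/3$. The equation of state is
\begin{equation}
8\pi\bar P=H^2+2\tau H+\frac{\tau}{H^2}-\frac4H . \label{refEOS}
\end{equation}

\section{Braided Gravity: $P$-$V$ Phase Transitions}

In this section we deform the reference model so that it acquires a prescribed set of coexisting phases. We choose the Gibbs free energy at one temperature and pressure, solve (\ref{EOS}) for $\rho$, and then check (\ref{cond}).

Fix
\begin{equation}
\tau_*=\frac12,\qquad P_*=\bar P(2,\tau_*)=\frac{33}{64\pi}.
\end{equation}
By (\ref{refEOS}), $8\pi\partial_H\bar P=2H+1+(4H-1)/H^3>0$ on this isotherm. So the reference Gibbs function
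\begin{equation}
\bar G(H)=\int_2^H\frac{4\pi}{s^4}\,[\bar P(s,\tau_*)-P_*]\,\od s
\end{equation}
has a nondegenerate minimum $\bar G(2)=0$ and increases away from it. Also $\bar G''$ is bounded on $H\ge3/4$.

Choose an integer $N\ge1$ and integers $m_1,\dots,m_N\ge0$. We leave out the case $N=1$, $m_1=0$, which the reference model already realizes. For $0<\epsilon\le1$ define
\begin{equation}
G_*(H)=\bar G(H)\big[1-e^{-Q(z)^2}\big],\qquad z=\frac{H-2}{\epsilon},\qquad Q(z)=z^{m_1}\prod_{i=2}^N(z-i+1)^{m_i+1}.
\end{equation}
This function is analytic and nonnegative. It vanishes only at the points $H_i=2+(i-1)\epsilon$, and the zero at $H_i$ has order $2m_i+2$. By (\ref{G}), its isotherm is
\begin{equation}
\Pi(H):=P_*+\frac{H^4}{4\pi}G_*'=\bar P(H,\tau_*)+\delta\Pi,\qquad \delta\Pi=-\frac{H^4}{4\pi}\big(\bar G\,e^{-Q^2}\big)'. \label{Pi}
\end{equation}

Below, $C$ denotes constants that depend on $Q$ but not on $\epsilon$ or $H\ge3/4$. We have $|\bar G|\le C\epsilon^2z^2$ and $|\bar G'|\le C\epsilon|z|$, so
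\begin{equation}
|\delta\Pi|\le C\epsilon H^4\big(|z|+z^2|QQ_z|\big)e^{-Q^2}\le C\epsilon H^{-3}. \label{bound}
\end{equation}
The last step uses $H\le2+|z|$ and the fact that $Q$ is a nonconstant polynomial.

Now define the theory by
\begin{equation}
\rho=\bar\rho+\delta\rho,\qquad \delta\rho(H)=3(H-\tau_*)^3\int_H^\infty\frac{\delta\Pi(s)}{(s-\tau_*)^4}\,\od s . \label{rho}
\end{equation}
This function is analytic, and differentiation gives
\begin{equation}
\delta\rho+\frac13(\tau_*-H)\,\delta\rho'=\delta\Pi . \label{ode}
\end{equation}
Since (\ref{EOS}) is linear in $\rho$, the isotherm of the new theory at $\tau_*$ is exactly $\Pi$. Its Gibbs function at $(\tau_*,P_*)$ is therefore $G_*$, up to a constant.

We next check stability. The kernel in (\ref{rho}) is positive and has unit integral, so (\ref{bound}) gives $|\delta\rho|\le C\epsilon H^{-3}$. Because $H-\tau_*\ge H/3$, Eq.~(\ref{ode}) then gives $|\delta\rho'|\le C\epsilon H^{-4}$, that is, $|\Delta-\bar\Delta|\le C\epsilon H^{-5}$. Comparing with (\ref{ref}), we find
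\begin{equation}
\Delta=\bar\Delta\,[1+O(\epsilon)],\qquad \chi=\bar\chi\,[1+O(\epsilon)],\qquad c_s^2=\bar c_s^2\,[1+O(\epsilon)],
\end{equation}
uniformly on $H\ge3/4$. For small $\epsilon$, therefore, (\ref{cond}) holds and $0<c_s^2<1$. Also $\rho'>0$, so $\od S/\od V>0$. The function $\rho$ has a single zero $H_{\rm dS}=1+O(\epsilon)$, and the states with $\rho_m\ge0$ are those with $H\ge H_{\rm dS}$.

The matter in the phase $H_i$ is fixed by $p_m=\rho_m-2P_*$. With $8\pi\bar\rho(2)=21/2$, it has $\rho_m>0$ and
\begin{equation}
w_i:=\frac{p_m}{\rho_m}=\frac{3}{14}+O(\epsilon),
\end{equation}
which lies between the values for dust and radiation. A universe filled with a fluid of constant $w=w_i$ has $\rho_m\propto a^{-3(1+w_i)}$. Its Hubble parameter falls from infinity, where $\rho=3H^2/8\pi+O(1/H)$, to $H_{\rm dS}$. When it passes $H_i$ it has $P=P_*$. It then also has $\tau=\tau_*$, because $P$ is strictly increasing in $\tau$.

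If $m_i=0$, then $\Pi'(H_i)>0$ and the phase is an ordinary one. If $m_i\ge1$, then $\Pi'$ has a zero of order $2m_i$ at $H_i$ with a positive coefficient, so (a) and (b) hold. At that point $\rho''=2\rho'/(H_i-\tau_*)>0$ and $3\partial_HP=(\tau-\tau_*)\rho''$, which gives (c). So $H_i$ is a critical point of order $m_i$ in family I.

Finally we look at the phase diagram near $(\tau_*,P_*)$. A small change of temperature and pressure adds $V\delta P-S\delta T$ to $G_*$. Both $V$ and $S$ are bounded on $H\ge3/4$, and $G_*$ is bounded away from zero outside any neighborhood of the points $H_i$. So the global minimum stays near these points. For $N=1$ this shows that the local Maxwell construction of Sec.~III is the global one.

For $N\ge2$, the minimum near $H_i$ has the value $V_i\delta P-S_i\delta T$ to first order. By (\ref{S}), the slope $(S_{i+1}-S_i)/(V_{i+1}-V_i)$ is $2\pi/3$ times the average of $\rho'$ with respect to $V$ over $[H_i,H_{i+1}]$. To evaluate it, write (\ref{EOS}) as
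\begin{equation}
\rho'=\zeta-\frac{3(\Pi-P_*)}{H-\tau_*},\qquad \zeta:=\frac{3(\rho-P_*)}{H-\tau_*}.
\end{equation}
On $[H_i,H_{i+1}]$ we have $\Pi-P_*=O(\epsilon)$, and its average vanishes because $G_*(H_i)=G_*(H_{i+1})$. The second term thus contributes only $O(\epsilon^2)$. For the first term, $\zeta'=(3\rho'-\zeta)/(H-\tau_*)=\frac43\bar\rho'(2)+O(\epsilon)$. Hence
\begin{equation}
\frac{S_{i+1}-S_i}{V_{i+1}-V_i}=\frac{2\pi}{3}\Big[\zeta(2)+\frac43\bar\rho'(2)\Big(i-\frac12\Big)\epsilon\Big]+O(\epsilon^2),
\end{equation}
which is strictly monotonic in $i$ for small $\epsilon$. Each point $(V_i,S_i)$ is therefore a vertex of the convex hull of all $N$ points. So each of the $N$ phases is the equilibrium phase in an open region of the $P$-$T$ plane adjacent to $(\tau_*,P_*)$.

In summary, \emph{for every $N\ge1$ and all integers $m_1,\dots,m_N\ge0$ there is a theory (\ref{action}) with analytic $K$ whose $J=0$ solutions have the following properties.}
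\begin{itemize}
\item[(1)] \emph{At $T=1/(4\pi)$ and $P=33/(64\pi)$ the Gibbs free energy has exactly $N$ global minima. The $i$th one is an ordinary phase if $m_i=0$. Otherwise it is a critical point with exponents $(1-1/m_i,\,1/(2m_i),\,1,\,2m_i+1)$.}
\item[(2)] \emph{Each of these states has $0<p_m<\rho_m/3$. It lies on a cosmological solution that starts in the Einstein regime and ends in de Sitter space.}
\item[(3)] \emph{In every state with $\rho_m\ge0$, the entropy grows with the area, tensor modes travel at the speed of light, and the scalar mode has $D>0$ and $0<c_s^2<1$.}
\end{itemize}
The choice $N=1$, $m_1=1$ gives a van der Waals transition with coexistence below $T_c$. The choice $N=1$, $m_1=2$ gives the tricritical exponents $(1/2,1/4,1,5)$. Taking all $m_i=0$ gives triple points, quadruple points and so on. An isolated minimum of an analytic function has even order, so no other pattern of finitely many interior minima is possible.

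\section{Conclusions and Discussions}

We have determined all $P$-$V$ critical exponents of the FRW universe for analytic Friedmann equations $\rho_m=\rho(H)$. They form three infinite families, and each member is realized by a Horndeski action. The side of $T_c$ on which the phases coexist is set by the sign of $\rho_m+p_m$, which explains the reversed transition of \cite{Kong}. Exotic matter is not needed for a transition, however. Critical points of any order and coexistence of any number of phases occur with ordinary matter, in theories free of ghost and gradient instabilities.

These results have some limits. The entropy is the one defined by the first law with $U=-\rho_mV$, as in \cite{Kong}, and we have not derived it from a Noether charge. The exponents follow from the classical equation of state and include no fluctuations. The higher critical points require tuned couplings, and the functions $K$ of Sec.~VI are built to prove existence, with no attempt to fit observations.

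Two questions remain open. The first is whether families II and III, which require $\rho'=0$, can occur in a theory with well-behaved perturbations. The second concerns dynamics. A homogeneous solution traces a continuous curve through the state space and does not jump between phases (see also \cite{Lepe}). Whether inhomogeneous fluctuations can drive such a jump can now be studied in the theories (\ref{action}), where linear perturbation theory is well defined.

\appendix

\section{The Perturbations of Braided Gravity}

We use the stability conditions for Horndeski gravity with a minimally coupled perfect fluid in the form given by Bellini and Sawicki \cite{Bellini}. For the Lagrangian $\frac12M^2R+G_2(X)-G_3(X)\Box\phi$, with $X=-(\nabla\phi)^2/2$ and constant $M$, tensor modes have a positive kinetic term and unit speed. The scalar mode is governed by
\begin{equation}
H^2M^2\alpha_K=2X(G_{2X}+2XG_{2XX})+12\dot\phi XH(G_{3X}+XG_{3XX}),\qquad HM^2\alpha_B=2\dot\phi XG_{3X}.
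\end{equation}
It has no ghost if $D:=\alpha_K+\frac32\alpha_B^2>0$, and no gradient instability if $c_s^2>0$, where
\begin{equation}
H^2Dc_s^2=(2-\alpha_B)\Big(\frac12H^2\alpha_B-\dot H\Big)+H\dot\alpha_B-\frac{\rho_m+p_m}{M^2}. \label{BS}
\end{equation}
The fluid mode keeps its own sound speed. It has neither instability for the fluids with constant $w_i\in(0,1/3)$ used in Sec.~VI.

The action (\ref{action}) has $M^2=1/8\pi$, $G_2=M^2K/2$ and $G_3=M^2\ln(2X)$, with $2X=\chi^2$. Since $G_{3X}+XG_{3XX}=0$, we obtain
\begin{equation}
\alpha_K=\frac{\chi^2K_{\chi\chi}}{2H^2}=\frac{6\chi^2}{H^2\Delta},\qquad \alpha_B=\frac{2\chi}{H},
\end{equation}
which gives the value of $D$ in (\ref{cs}). On $J=0$, Eqs.~(\ref{NEC}) and (\ref{Delta}) give $8\pi(\rho_m+p_m)=2(\dot\chi-\dot H)$. Then (\ref{BS}) becomes
\begin{equation}
H^2Dc_s^2=2\Big(1-\frac\chi H\Big)(H\chi-\dot H)+2\dot\chi-\frac{2\chi\dot H}{H}-2(\dot\chi-\dot H)=2\chi(H-\chi),
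\end{equation}
which gives the value of $c_s^2$ in (\ref{cs}).

\end{document}
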